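\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}

\title[Transversal fluctuations from the limit law alone]
{Transversal fluctuations for increasing subsequences from the limit law alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60C05, 82B44}

\begin{document}

\begin{abstract}
Johansson proved that the longest up/right paths from the origin to $(N,N)$
through a planar Poisson process have transversal exponent $\xi=2/3$. We give
a short proof whose only input is the Baik--Deift--Johansson limit law for the
length. It needs no tail estimates, no union bound over a mesh and no
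chaining. It also shows that the largest distance from a longest path to the
diagonal has exact order $N^{2/3}$ in probability.
\end{abstract}

\maketitle

\section{Introduction and results}

The length of a longest up/right path through a Poisson process in $[0,N]^2$
fluctuates on the scale $N^\chi$ with $\chi=1/3$, \cite{BDJ}. The scaling
relation $\chi=2\xi-1$ then predicts that the path wanders a distance $N^\xi$
from the diagonal, with $\xi=2/3$. Johansson \cite{Jo} proved this, building
on \cite{NP}, \cite{LNP} and \cite{Wu}. Both halves of his proof cut a path at
a random point, and so must control the lengths to polynomially many mesh
points at once. For this he needs, besides the limit law of \cite{BDJ},
moderate deviation estimates for both tails.

Later geometric proofs also rely on tail estimates. For the upper bound, the
shortest we know is the union bound in \cite[Section 2.2]{DJP}, which loses a
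power of $\log N$. The exact order is obtained by chaining in
\cite[Theorem 11.1]{BSS}. For the lower bound, the two-cylinder argument of
\cite{AD} uses concentration to control a maximum over pairs of endpoints,
while \cite{DJP} and, for exponential weights, \cite{BB} cut a narrow strip
into blocks and estimate the best crossing of each block. There is also an
approach through stationary models, see \cite{CG} and, for geometric weights,
\cite{AHT}. It avoids \cite{BDJ}, but requires Burke's theorem, couplings and
exit point estimates.

We will deduce $\xi=2/3$ directly from the limit law. In each half of the
proof we prolong paths to fixed endpoints, so that the unwanted event forces
a \emph{single} length to be atypical. Subtract from each length the
$\ell^1$ distance between its endpoints, and consider the strip $|y-x|\le W$.
If $W\ll N^{2/3}$, then $k$ disjoint copies of the strip can be joined to one
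pair of endpoints at a cost of order $W^{1/2}\ll N^{1/3}$. One Tracy--Widom
variable thus dominates the best of $k$ independent strips, for every $k$,
which is possible only if paths in the strip are too short to be maximal. If
$W\gg N^{2/3}$, take the first point on a side of the strip that is reached by
a long path, and continue parallel to the diagonal, through fresh randomness,
to $(N,N+W)$. This costs only $O(N^{1/3})$, whereas the centred length to
$(N,N+W)$ should be of order $-W^2/N$.

Comparing parallel strips is an idea of \cite{LNP}, also used in \cite{Wu},
\cite{Jo} and \cite{AD}. Prolonging paths to fixed endpoints appears in
\cite[Section 10]{BSS}, and the fact that an extension of length $o(N)$ is
negligible underlies slow decorrelation, \cite{CFP}. The first-point argument
is that of Ottaviani's maximal inequality. Versions of that inequality for
last passage times were used by Ledoux \cite[Lemma 3]{Le} for a law of the
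iterated logarithm, and by Dauvergne and Vir\'ag \cite[Section 10.2]{DV} in
their work on the full scaling limit. What we add is to apply it along the
sides of the strip, and to join the parallel strips from outside instead of
cutting into them. These two steps remove the need for tail estimates.

We now fix the notation. Take a Poisson process of intensity $1$ in $\RR^2$.
Write $u\le v$, respectively $u\prec v$, if the weak, respectively strict,
inequality holds in both coordinates. For $u\le v$, a \emph{path} from $u$ to
$v$ is a sequence of $M\ge0$ Poisson points with
$u\prec\zeta_1\prec\dots\prec\zeta_M\prec v$, the empty sequence always being
allowed. Its \emph{length} is $M$. Let $d(u,v)$ be the largest length, and
call the paths that attain it \emph{maximal}. Put $w_r=(r,r)$ and
\[
S_W=\{(x,y)\,;\,|y-x|\le W\}.
\]
Let $A_N^\gamma$ be the event that every maximal path from $0$ to $w_N$ lies
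in $S_W$ with $W=\sqrt2N^\gamma$, that is, within distance $N^\gamma$ of the
diagonal. As in \cite{Jo},
\[
\xi=\inf\{\gamma>0\,;\,\liminf_{N\to\infty}\PP[A_N^\gamma]=1\}.
\]

The one result that we quote is the limit law for $X_r=d(0,w_r)-2r$:
\begin{equation}\label{limit}
\lim_{r\to\infty}\PP[X_r\le tr^{1/3}]=F(t),\qquad t\in\RR.
\end{equation}
Here $F$ is the GUE Tracy--Widom distribution function, \cite{TW}. All we need
to know about it is that it is continuous and that $F(t)>0$ for every $t$.
Formula \eqref{limit} is the Poissonized form of \cite[Theorem 1.1]{BDJ}, and
is quoted as (1.3) in \cite{Jo}. It implies that
\begin{equation}\label{tight}
\sup_{0\le r\le R}\PP[|X_r|\ge m]\to0
\qquad\text{if $R\to\infty$ and $m/R^{1/3}\to\infty$.}
\end{equation}
Indeed, given $\eta>0$ there are $K$ and $r_0$ with
$\PP[|X_r|\ge Kr^{1/3}]\le\eta$ for $r\ge r_0$, while
$|X_r|\le d(0,w_{r_0})+2r_0$ for $r\le r_0$.

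For $v-u=(a,b)$ with $a,b\ge0$, define the centred length
\[
H(u,v)=d(u,v)-a-b.
\]
Concatenating paths gives
\begin{equation}\label{super}
H(u,v)\ge H(u,z)+H(z,v),\qquad u\le z\le v.
\end{equation}
Translations and the maps $(x,y)\mapsto(\lambda x,y/\lambda)$, $\lambda>0$,
preserve both the order and the Poisson law. Hence $d(u,v)$ has the law of
$d(0,w_{\sqrt{ab}})$, that is,
\begin{equation}\label{law}
H(u,v)\overset{\mathrm{law}}{=}X_{\sqrt{ab}}-(\sqrt a-\sqrt b)^2.
\end{equation}

We prove Johansson's theorem in the following sharper form.

\begin{theorem}\label{main}
Let $W=W(N)>0$ and let $N\to\infty$.
\begin{enumerate}
\item[(a)] If $W/N^{2/3}\to0$, then with probability tending to $1$ no
maximal path from $0$ to $w_N$ lies in $S_W$.
\item[(b)] If $W/N^{2/3}\to\infty$, then with probability tending to $1$
every maximal path from $0$ to $w_N$ lies in $S_W$.
\end{enumerate}
In particular $\PP[A_N^\gamma]\to0$ for $\gamma<2/3$ and
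$\PP[A_N^\gamma]\to1$ for $\gamma>2/3$, so that $\xi=2/3$.
\end{theorem}

Part (a) is proved in Section 2 and part (b) in Section 3.

\begin{remark}
Part (b) uses \eqref{limit} only through the tightness statement
\eqref{tight}. It follows from the non-asymptotic inequality \eqref{upper},
which turns any tail bound for the length into one for the transversal
fluctuations, with no factor depending on $N$.
\end{remark}

\section{Proof of $\xi\ge2/3$}

Let $W=o(N^{2/3})$. Widening the strip only strengthens (a), so we may assume
that $W\to\infty$. Let $2N+Y$ be the largest length of a path from $0$ to
$w_N$ that lies in $S_W$.

\begin{lemma}\label{narrow}
For every $t\in\RR$ we have $\PP[Y\le tN^{1/3}]\to1$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge1$. For $1\le i\le k$ put $u_i=(0,3iW)$ and
$v_i=u_i+w_N$, and let $2N+Y_i$ be the largest length of a path from $u_i$ to
$v_i$ that lies in $u_i+S_W$. These strips are disjoint, so $Y_1,\dots,Y_k$
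are independent copies of $Y$.

Set $n=W^{3/2}=o(N)$, $p=(-n,-n)$ and $q=w_{N+n}$, and take $N$ so large that
$3kW\le n$. Then
\[
u_i-p=(n,n+3iW),\qquad q-v_i=(n,n-3iW),
\]
so $p\le u_i\le v_i\le q$. Since $H(u_i,v_i)\ge Y_i$, \eqref{super} gives
\begin{equation}\label{join}
\max_{1\le i\le k}Y_i\le H(p,q)+D,\qquad
D=\sum_{i=1}^k\bigl(|H(p,u_i)|+|H(v_i,q)|\bigr).
\end{equation}
By \eqref{law}, each of the $2k$ terms of $D$ has the law of $|X_r-g|$ for
some $r\le2n=o(N)$ and some
\[
0\le g\le(3kW)^2/n=9k^2W^{1/2}=o(N^{1/3}).
\]
Thus $D/N^{1/3}\to0$ in probability, by \eqref{tight}. Also, $H(p,q)$ has the
law of $X_{N+2n}$, and $N+2n\sim N$. Hence \eqref{join} and \eqref{limit}
yield
\[
\PP[Y\le tN^{1/3}]^k\ge\PP[H(p,q)+D\le tN^{1/3}]\to F(t).
\]
So $\liminf_N\PP[Y\le tN^{1/3}]\ge F(t)^{1/k}$ for every $k$. As $F(t)>0$,
the right side tends to $1$ when $k\to\infty$.
\end{proof}

If some maximal path from $0$ to $w_N$ lies in $S_W$, then $X_N=Y$. By
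Lemma \ref{narrow} and \eqref{limit},
\[
\PP[X_N=Y]\le\PP[X_N\le tN^{1/3}]+\PP[Y>tN^{1/3}]\to F(t)
\]
for every $t$. Letting $t\to-\infty$ proves (a).

\section{Proof of $\xi\le2/3$}

Let $W/N^{2/3}\to\infty$. We may assume that $W\le N$, since otherwise $S_W$
contains $[0,N]^2$. Set
\[
m=\frac{W^2}{18N},\qquad
\epsilon=\sup_{0\le r\le2N}\PP[|X_r|\ge m].
\]
Then $m/N^{1/3}\to\infty$, so $\epsilon\to0$ by \eqref{tight}. It is therefore
enough to show that, whenever $1\le W\le N$ and $m\ge4$,
\begin{equation}\label{upper}
\PP[\text{some maximal path from $0$ to $w_N$ leaves $S_W$}]\le9\epsilon.
\end{equation}
Write $z_s=(s,s+W)$. The upper side of the strip meets $[0,N]^2$ in the
segment $L=\{z_s\,;\,0\le s\le N-W\}$. Let $L'$ be its mirror image in the
diagonal.

\begin{lemma}\label{side}
$\PP[H(0,z)\ge2-m\text{ for some }z\in L]\le2\epsilon$.
\end{lemma}

\begin{proof}
Since $d(0,z_s)$ is nondecreasing in $s$, rounding $s$ up to an integer lowers
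$H(0,z_s)$ by at most $2$. So it suffices to bound the probability of the
event $E$ that $H(0,z_j)\ge-m$ for some integer $j\in[0,N]$. Let $E_j$ be the
event that $j$ is the least such integer.

The event $E_j$ is determined by the Poisson points $\zeta\prec z_j$. The
variable $H(z_j,z_N)$ is determined by the points $\zeta\succ z_j$, so it is
independent of $E_j$, and it has the law of $X_{N-j}$. If $E_j$ occurs and
$H(z_j,z_N)\ge-m$, then $H(0,z_N)\ge-2m$ by \eqref{super}. Summing over the
disjoint events $E_j$, we get
\begin{equation}\label{ott}
\PP[H(0,z_N)\ge-2m]\ge\sum_j\PP[E_j]\,\PP[X_{N-j}\ge-m]
\ge(1-\epsilon)\PP[E]\ge\PP[E]-\epsilon.
\end{equation}
By \eqref{law}, $H(0,z_N)$ has the law of $X_r-g$, where
$r=\sqrt{N(N+W)}\le2N$ and
\[
g=\frac{W^2}{(\sqrt{N+W}+\sqrt N)^2}\ge\frac{W^2}{6N}=3m.
\]
The left side of \eqref{ott} is thus at most $\PP[X_r\ge m]\le\epsilon$, and
$\PP[E]\le2\epsilon$.
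\end{proof}

The Poisson law is invariant under $(x,y)\mapsto(y,x)$ and under
$z\mapsto w_N-z$. Hence Lemma \ref{side} remains true with $L'$ in place of
$L$, with $H(z,w_N)$ in place of $H(0,z)$, or with both changes. Moreover
$\PP[X_N\le-m]\le\epsilon$. Since $4-2m\le-m$, it follows that with
probability at least $1-9\epsilon$,
\begin{equation}\label{strict}
H(0,z)+H(z,w_N)<-m<H(0,w_N)\qquad\text{for all }z\in L\cup L'.
\end{equation}

Now suppose that a maximal path leaves $S_W$. The polygonal line from $0$
through its points to $w_N$ then meets $L\cup L'$ at some point $z$. Almost
surely $L\cup L'$ contains no Poisson point, so each point $\zeta$ of the path
satisfies $\zeta\prec z$ or $\zeta\succ z$. Therefore
$d(0,w_N)\le d(0,z)+d(z,w_N)$. Subtracting $2N$ gives
$H(0,w_N)\le H(0,z)+H(z,w_N)$, so \eqref{strict} fails. This proves
\eqref{upper}, and with it (b) and Theorem \ref{main}. \qed

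\end{document}
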